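\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cons}{\smallfrown}
\newcommand{\cf}{\mathrel{\#}}
\newcommand{\causes}[1]{\lfloor #1\rfloor}
\newcommand{\scauses}[1]{\lfloor #1)}
\newcommand{\pes}{\textsc{pes}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\id}{\mathit{id}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}

\title{Uniqueness and Hardness in the\\ Minimisation of Event Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An event structure can be reduced by merging events, as long as its behaviour is kept up to hereditary history preserving bisimilarity. Baldan and Raffaet\`a state that such merges, called foldings, always lead to a unique minimal quotient, both for poset and for prime event structures. We show that both statements are false, and we determine exactly the behaviours for which they hold. For prime event structures the criterion is an amalgamation property, which we call tameness. All prime event structures with a given tame behaviour fold, in exactly one way, onto one canonical structure. Every other finite behaviour has models with $n$ events and $2^{\Omega(n)}$ non-isomorphic minimal quotients. Within each such behaviour, the size of a smallest quotient is NP-hard to approximate within $n^{1-\delta}$ for every $\delta>0$, which is the optimal exponent. These lower bounds persist if asymmetric, flow, bundle or poset event structures are allowed as quotients. Finally, deciding uniqueness for an individual prime event structure is coNP-hard.
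\end{abstract}

\section{Introduction}

A theory of minimisation is most useful when its outcome depends only on the behaviour of the system being minimised. This is the case for deterministic automata under language equivalence and for transition systems under bisimilarity: states can be merged in any order, and the result is a canonical form.

This paper asks when the same is true of event structures~\cite{NPW}, which describe a concurrent system through its events and their dependencies. The reference equivalence is hereditary history preserving (hhp-)bisimilarity~\cite{Bed,JNW}, and a map that merges events while establishing such a bisimulation is called a \emph{folding}. Armas-Cervantes, Baldan and Garc\'ia-Ba\~nuelos~\cite{ABG} introduced foldings and observed that minimal quotients of asymmetric and flow event structures need not be unique. Baldan and Raffaet\`a~\cite{BR} developed a general theory for poset event structures. Their main result states that any two foldings can be joined, so that each event structure has a unique minimal quotient, and that the same is true within the class of prime event structures ({\pes}s).

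We first show that this result does not hold. Minimal quotients always exist, but uniqueness fails, even up to isomorphism. The counterexamples have ten events in the prime case and four events in the poset case.

We then find the exact range of the result. By a \emph{behaviour} we mean an hhp-bisimilarity class. All {\pes}s with a given behaviour have a unique minimal prime quotient if and only if one of them satisfies an amalgamation property, called \emph{tameness} (Theorem~\ref{th:prime}). The quotient is then a canonical form for the whole behaviour. Tame structures include all finite processes built by prefixing, choice and parallel composition without autoconcurrency. For poset event structures we obtain a second exact criterion, which is much more restrictive (Theorem~\ref{th:poset}). Neither theorem assumes finiteness.

Outside the tame behaviours the failure is always severe (Theorem~\ref{th:cost}). Each such finite behaviour, even one as simple as $a\parallel a$, has models with exponentially many minimal quotients, and models whose minimal quotients differ in size by a linear factor. Unless $\mathrm{P}=\mathrm{NP}$, no efficient procedure for reducing its models has an approximation ratio substantially better than that of leaving the input unchanged. One might still hope for an efficient criterion for individual structures, in place of behaviours. We show that this problem is coNP-hard, already in a class where tameness is decidable in polynomial time (Theorem~\ref{th:individual}).

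In \S\ref{se:prelim} we recall event structures and foldings. In \S\ref{se:minimal} we discuss existence and give the counterexamples. The two characterisations are in \S\ref{se:unique} and the quantitative results in \S\ref{se:cost}. In \S\ref{se:concl} we comment on related work and open questions. Proofs are collected in the appendices.

\section{Event Structures, Bisimilarity and Foldings}
\label{se:prelim}

This section recalls the setting of~\cite{BR}, which builds on the families of posets of~\cite{Ren}.

\subsection{Event Structures}

A poset $C$ is a \emph{prefix} of a poset $D$, written $C\sqsubseteq D$, if it is a downward closed subset of $D$ with the induced order. Two members of a family of posets are \emph{compatible} if they are prefixes of a common member.

\begin{definition}[event structure]
A \emph{(poset) event structure} $E$ is a set of labelled events with a non-empty, prefix-closed family of finite posets, its \emph{configurations}, whose union is the set of events. Any finitely many pairwise compatible configurations must be prefixes of a common configuration.
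\end{definition}

The last condition, coherence, is phrased in~\cite{BR} without the word ``finitely''. That word is needed to admit {\pes}s with infinite runs, and it makes no difference for finite structures. A \emph{history} of an event $x$ is a configuration with greatest element $x$. We write $|E|$ for the number of events. We call $E$ \emph{image-finite} if each configuration has finitely many one-event extensions with any given label.

\begin{definition}[prime event structure]
A {\pes} is a set of labelled events with a partial order $\leq$ and an irreflexive symmetric relation $\#$, such that each $\causes{x}=\{y\mid y\leq x\}$ is finite and $x\cf y\leq z$ implies $x\cf z$. Events not in conflict are \emph{consistent}, written $x\cons y$. The configurations are the finite, downward closed, pairwise consistent sets, ordered by $\leq$.
\end{definition}

The \emph{strict causes} of $x$ form the set $\scauses{x}=\causes{x}\setminus\{x\}$, and $x$ is \emph{initial} if it has none. An event $x\notin C$ is \emph{enabled} at a configuration $C$ if $C+x=C\cup\{x\}$ is a configuration. We use the usual operations on {\pes}s: $a.P$ adds a least event labelled $a$, while $P+Q$ and $P\parallel Q$ are disjoint unions with, respectively, all and no conflicts between the two parts.

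\subsection{Bisimilarity and Foldings}

\begin{definition}[hhp-bisimilarity, matching]
An \emph{hhp-bisimulation} from $E$ to $E'$ is a set $R$ of label-preserving poset isomorphisms $\theta:C\to C'$ between configurations of $E$ and of $E'$. It must contain the empty map and be closed under restriction to prefixes. Moreover, for each $\theta:C\to C'$ in $R$, every $D\sqsupseteq C$ is the domain, and every $D'\sqsupseteq C'$ is the range, of some extension of $\theta$ in $R$. We write $E\sim E'$ if such an $R$ exists. A member of some hhp-bisimulation is called a \emph{matching}.
\end{definition}

It suffices to check extensions by one event. Identities are matchings, and matchings are closed under inverse, composition and restriction to prefixes. A matching can always be extended along an extension of its domain or range. We use these facts without further mention. A matching \emph{of} $E$ is one from $E$ to itself.

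\begin{definition}[morphism, folding]
A \emph{morphism} $f:E\to E'$ is a label-preserving function that is injective on each configuration $C$ and such that $f(C)$, with the order transported from $C$, is a configuration. It is a \emph{folding} if, whenever $f(C)\sqsubseteq D'$, there is $D\sqsupseteq C$ with $f(D)=D'$. In this case $E'$ is a \emph{quotient} of $E$ and the kernel of $f$ is a \emph{folding equivalence}. Both are called \emph{prime} if $E'$ is a {\pes}.
\end{definition}

Equivalently, a folding is a morphism whose restrictions to configurations form an hhp-bisimulation. Foldings compose and are surjective on configurations, histories and events. A quotient is thus determined, up to isomorphism, by its folding equivalence. We need three facts from~\cite{BR}, whose proofs there do not involve joins.

\begin{lemma}[canonical {\pes} and factorisation~\cite{BR}]
\label{le:known}
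\leavevmode
\begin{enumerate}
\item The histories of $E$, with prefix as causality and incompatibility as conflict, form a {\pes} $\pr(E)$. The map $\phi_E:\pr(E)\to E$ that takes a history to its greatest event is a folding.
\item If $Q$ is a {\pes} and $f:Q\to E$ is a folding, then $\hat f(x)=f(\causes{x})$ defines a folding $\hat f:Q\to\pr(E)$.
\item If $g$ is a function such that $h$ and $g\circ h$ are foldings, then $g$ is a folding.
\end{enumerate}
\end{lemma}

By (1), an event structure is prime exactly when each event has only one history.

\section{Minimal Quotients of Event Structures}
\label{se:minimal}

Here we separate the two halves of the main statement of~\cite{BR}: existence, which is true, and uniqueness, which is not.

\begin{definition}[minimal quotient]
Let $\K$ be a class of event structures. A quotient $M\in\K$ of $E$ is a \emph{minimal $\K$-quotient} if every folding from $M$ onto a member of $\K$ is an isomorphism. We say \emph{minimal quotient} if $\K$ is the class of all event structures, and \emph{minimal prime quotient} if it is the class of {\pes}s.
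\end{definition}

\begin{proposition}[existence]
\label{pr:exists}
Every event structure has a minimal quotient, and every {\pes} has a minimal prime quotient.
\end{proposition}

A labelled graph can be read as a {\pes} in which all events are initial and distinct events are consistent when they are adjacent. Suppose that the graph is triangle-free. In any quotient, histories are singletons and configurations have at most two events, so the quotient is again a triangle-free graph. The foldings are then precisely the surjective label-preserving homomorphisms onto triangle-free graphs that map the neighbours of each vertex \emph{onto} the neighbours of its image. In particular:
\begin{equation}
\label{eq:odd}
\text{a folding never merges two vertices joined by a path of length $1$ or $3$.}
\end{equation}

\begin{example}[prime quotients are not unique]
\label{ex:cycle}
Take the cycle on $\Z_{10}$, with every event labelled $a$. Reduction modulo $2$ folds it onto a single edge, that is, onto $a\parallel a$. Reduction modulo $5$ folds it onto the $5$-cycle. By \eqref{eq:odd} both quotients are minimal, among {\pes}s and among all event structures.

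Autoconcurrency, i.e., the presence of concurrent events with equal labels, is not needed. The cycle on $\Z_{18}$, labelled by residues modulo $3$, folds onto the $6$-cycle and onto the $9$-cycle. In both, equally labelled vertices are at distance $3$, so both are minimal.
\end{example}

\begin{example}[poset quotients are not unique, even without concurrency]
\label{ex:seq}
Let $a+a.a.a$ have events $x$ and $y_1<y_2<y_3$. Merging $x$ with $y_2$ is a folding, and so is merging $x$ with $y_3$, since neither changes the prefix order of configurations. Each quotient has a configuration containing all its three events, so it is minimal. The two are not isomorphic: the event that forms a maximal configuration on its own comes second in the long configuration of one, and third in that of the other.
\end{example}

The proof of the proposition on joining foldings in~\cite{BR} treats events identified in the pushout of two foldings as if they were already identified by one of them. In general they are only linked by an alternating chain of identifications. In Example~\ref{ex:cycle}, congruence modulo $2$ and congruence modulo $5$ together identify all ten events.

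\section{Uniqueness for Prime and Poset Event Structures}
\label{se:unique}

We now characterise the behaviours in which minimal quotients are unique. We begin with {\pes}s, on which the general case depends.

\subsection{Prime Event Structures}

Let $P$ be a {\pes}. Write $x\approx y$ if some matching of $P$ maps $x$ to $y$. Such a matching restricts to one from $\causes{x}$ to $\causes{y}$, so $\approx$ is an equivalence. For $x,y$ enabled at $C$, write $x\approx_C y$ if $\id_C[x\mapsto y]:C+x\to C+y$ is a matching. We call $x$ and $y$ \emph{twins} if they have the same set $S$ of strict causes and $x\approx_S y$.

\begin{definition}[tame {\pes}]
A {\pes} is \emph{tame} if it satisfies the following conditions, and \emph{wild} otherwise.
\begin{itemize}
\item[(T1)] Distinct twins are in conflict.
\item[(T2)] If twins $x,y$ are enabled at $X,Y$, respectively, and $X\cup Y$ is a configuration, then some $z$ enabled at $X\cup Y$ satisfies $z\approx_X x$ and $z\approx_Y y$.
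\end{itemize}
\end{definition}

Condition (T2) says that the roles played by two twins in compatible contexts can be played by a single event. It is a behavioural counterpart of the second condition in the folding criterion for {\pes}s of~\cite{BR}. For image-finite {\pes}s it implies (T1), as shown in Lemma~\ref{le:obstruction}.

For instance, $a\parallel a$ violates (T1). For a violation of (T2) alone, take initial events with conflicts $a_0\cf a_1$ and $b_0\cf b_1$, and let $c_i$ be caused by $a_i$ and $b_i$. This structure appears in~\cite{BR} for another purpose. By symmetry $a_0$ and $a_1$ are twins, but after $b_0$ only $a_0$ enables a $c$. So (T2) fails with $X=Y=\{b_0\}$.

Call an event structure \emph{rigid} if all its matchings are identities. The following two results describe the two sides of the dichotomy.

\begin{proposition}[folding tame structures]
\label{pr:tame}
If $P$ is tame, then $\approx$ is a prime folding equivalence and its quotient $P/{\approx}$ is rigid.
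\end{proposition}

\begin{proposition}[wild behaviours]
\label{pr:wild}
If $P$ is wild, then for every $m$ some {\pes} $Q\sim P$ has $m$ pairwise non-isomorphic minimal prime quotients, and also $m$ pairwise non-isomorphic minimal quotients. If $P$ is finite or image-finite, then $Q$ can be chosen likewise.
\end{proposition}

For the latter, we turn a failure of tameness into a model with two twins that can never be merged. Gluing copies of this model along the arcs of a graph preserves the behaviour, and every folding of the result properly colours the graph.

\begin{theorem}[uniqueness for {\pes}s]
\label{th:prime}
For a {\pes} $P$ the following are equivalent.
\begin{enumerate}
\item $P$ is tame.
\item There is a {\pes} $T$ onto which every {\pes} $Q\sim P$ has exactly one folding.
\item Every {\pes} $Q\sim P$ has a greatest prime folding equivalence.
\item Every {\pes} $Q\sim P$ has, up to isomorphism, exactly one minimal prime quotient.
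\end{enumerate}
In this case one can take $T=P/{\approx}$. If $P$ is finite (image-finite), the equivalence also holds with $Q$ ranging over finite (image-finite) {\pes}s only.
\end{theorem}

Thus tameness depends only on the behaviour, and $T$ is smallest among \emph{all} {\pes}s with that behaviour. Many familiar structures are covered.

\begin{proposition}[classes of tame structures]
\label{pr:classes}
Every {\pes} without concurrent events is tame. Tameness is preserved by prefixing, by sums, and by parallel composition of {\pes}s with disjoint sets of labels. Hence every finite term over prefixing, $+$ and $\parallel$ without autoconcurrency denotes a tame {\pes}.
\end{proposition}

\begin{remark}
Categorically, $T$ is terminal among the {\pes}s with its behaviour, with foldings as arrows. This cannot be proved by the join construction of~\cite{BR}, which fails even for tame structures. Take a $12$-cycle labelled alternately $a,b$, and put above each edge an event labelled $c$ that is consistent only with its causes and itself. This {\pes} folds onto a rigid one with three events. The rotations by $4$ and by $6$ each generate a folding equivalence. The equivalence generated by both is not one, since it leaves a single edge with two events above it.
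\end{remark}

\subsection{Poset Event Structures}

Poset event structures allow further merges, which ignore the future of the events involved. Call two events of a {\pes} \emph{mergeable} if they have the same label, are in conflict, and have different sets of strict causes.

\begin{lemma}[merging events]
\label{le:merge}
An equivalence on a {\pes} in which any two distinct equivalent events are mergeable is a folding equivalence.
\end{lemma}

\begin{theorem}[uniqueness for poset event structures]
\label{th:poset}
For an event structure $E$ the following are equivalent.
\begin{enumerate}
\item $\pr(E)$ is tame, and for every label carried by a non-initial event of $T=\pr(E)/{\approx}$, the events of $T$ with that label are pairwise mergeable.
\item There is an event structure $M$ onto which every $F\sim E$ has exactly one folding.
\item Every $F\sim E$ has a greatest folding equivalence.
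\item Every $F\sim E$ has, up to isomorphism, exactly one minimal quotient.
\end{enumerate}
If $E$ is finite (image-finite), the equivalence also holds with $F$ ranging over finite (image-finite) structures only.
\end{theorem}

In $M$, an event that has a history with more than one element is determined by its label. The condition is therefore very restrictive: even the behaviour $a.a$ violates it.

\section{The Cost of Minimisation}
\label{se:cost}

In this section we show that tameness also separates easy from hard minimisation. Inputs are finite {\pes}s, given by their causality and conflict relations.

\begin{proposition}[minimising tame structures]
\label{pr:algo}
Let $P$ be a {\pes} with $n$ events whose configurations have at most $w$ events. In time $n^{O(w)}$ one can decide whether $P$ is tame and, if so, compute the folding onto its minimal prime quotient.
\end{proposition}

The largest size of a configuration is invariant under bisimilarity, so the time is polynomial within each finite behaviour. For wild behaviours the situation is the opposite.

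\begin{theorem}[minimising wild structures]
\label{th:cost}
Fix a finite wild {\pes} $P$ and a class $\K$ of event structures containing the finite {\pes}s. The following hold, with constants depending on $P$.
\begin{enumerate}
\item For infinitely many $n$, some {\pes} $Q\sim P$ with $n$ events has a minimal $\K$-quotient with $O(1)$ events and another with $\Omega(n)$ events.
\item For infinitely many $n$, some {\pes} $Q\sim P$ with $n$ events has $2^{\Omega(n)}$ pairwise non-isomorphic minimal $\K$-quotients.
\item For every $\delta>0$ it is NP-hard, given a {\pes} $Q\sim P$ with $n$ events, to approximate within a factor $n^{1-\delta}$ the least number of events of a quotient of $Q$ in $\K$.
\end{enumerate}
\end{theorem}

The theorem applies to prime, asymmetric, flow, bundle and poset quotients alike. A quotient has between $1$ and $n$ events, so the order of growth in (1) and the exponent in (3) are optimal. The exponent in (2) is optimal up to a factor $\log n$, since there are at most $n^n$ equivalences.

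Our criteria concern whole behaviours. The last result shows that, unless $\mathrm{P}=\mathrm{NP}$, no criterion for individual structures can be checked as efficiently as tameness.

\begin{theorem}[individual structures]
\label{th:individual}
Deciding whether a finite {\pes} has a unique minimal (prime) quotient up to isomorphism is coNP-hard, and so is deciding whether it has a greatest (prime) folding equivalence. This holds with a fixed set of labels, only initial events, and configurations of size at most two.
\end{theorem}

\section{Conclusions}
\label{se:concl}

Minimal quotients under hhp-bisimilarity always exist but need not be unique. We have identified the behaviours in which they are unique, for prime and for poset event structures. For finite behaviours and prime quotients, the same boundary separates polynomial-time minimisation from optimal inapproximability.

Several of our tools have counterparts in the literature. The matchings of a {\pes} form a symmetry in the sense of Winskel~\cite{Win}. Foldings of triangle-free graphs are locally surjective homomorphisms, or role assignments, whose complexity for a fixed target was classified by Fiala and Paulusma~\cite{FP}. Replacing the arcs of a graph by copies of a gadget is a classical technique for graph homomorphisms~\cite{HN}. Products of complete graphs are known from the study of fall colourings~\cite{Dun} as graphs with several locally surjective images. Shift graphs go back to Erd\H{o}s and Hajnal~\cite{EH}. What is specific to the present setting is that \emph{every} failure of tameness supplies a suitable gadget.

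Two questions remain open. For a countable wild {\pes} that is not image-finite, the witnesses of Proposition~\ref{pr:wild} may be uncountable, and we do not know whether countable ones always exist. We have also not classified the cost of finding smallest \emph{poset} quotients within tame behaviours.

\appendix

\section{Proofs for Section~\ref{se:minimal} (Minimal Quotients of Event Structures)}

\begin{proof}[Proof of Proposition~\ref{pr:exists}]
A maximal (prime) folding equivalence gives a minimal (prime) quotient. By Zorn's lemma it suffices to treat the union $\equiv$ of a non-empty chain $(\equiv_i)$ of such equivalences. Write $[C]$ and $[C]_i$ for the images of a configuration $C$.

The equivalence $\equiv$ preserves labels and merges no two events of a configuration, and the posets $[C]$ form a prefix-closed family. Configurations are finite, so $[C]\sqsubseteq[D]$ holds if and only if $[C]_i\sqsubseteq[D]_i$ for all sufficiently large $i$. Each instance of coherence, or of the folding condition, has finitely many premises of this form. Its conclusion therefore holds at some stage $i$ and passes to the limit. So $\equiv$ is a folding equivalence.

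In the prime case, $x\equiv y$ implies $x\equiv_i y$ for some $i$. Then $[\causes{x}]_i=[\causes{y}]_i$, and so $[\causes{x}]=[\causes{y}]$. Each event of the quotient thus has only one history.
\end{proof}

\section{Proofs for Section~\ref{se:unique} (Uniqueness for Prime and Poset Event Structures)}

\subsection{Tame Structures}

\begin{lemma}[rigid structures]
\label{le:rigid}
Let $M$ be rigid. Then every quotient of $M$ is rigid, every event structure has at most one folding onto $M$, and every {\pes} $Q\sim M$ has one.
\end{lemma}

\begin{proof}
If $f$ is a folding out of $M$, a matching $\theta:f(C)\to f(D)$ yields the matching $(f_{|D})^{-1}\theta f_{|C}$ of $M$. The latter is an identity, and hence so is $\theta$.

A configuration of any event structure has at most one matching into $M$, because two of them differ by a matching of $M$. This gives the second claim.

Let $Q\sim M$ be a {\pes}. Each configuration $C$ of $Q$ has exactly one matching $\theta_C$ into $M$, obtained by extending the empty one. Put $f(x)=\theta_{\causes{x}}(x)$. By uniqueness $f_{|C}=\theta_C$, so $f$ is a morphism. Extending $\theta_C$ along its range shows that $f$ is a folding.
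\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:tame}]
Let $\pi$ map each event to its $\approx$-class.

\emph{Step 1: if $x\approx y$ and $x\cons y$, then $x=y$.} We use induction on $|\causes{x}|$. Take a matching $\theta:\causes{x}\to\causes{y}$. For $z<x$ we have $z\approx\theta(z)$ and $z\cons\theta(z)$, so $\theta(z)=z$. Hence $x,y$ are twins, and (T1) applies.

\emph{Step 2: the quotient.} For classes $t,t'$, put $t\leq t'$ if $x\leq x'$ for some $x\in t$ and $x'\in t'$. Define $t\cons t'$ in the same way. In both definitions $x'$ can be replaced by any prescribed $x''\in t'$, at the price of changing $x$. For $\leq$, apply a matching $\causes{x'}\to\causes{x''}$. For $\cons$, first extend this matching to $\causes{x}\cup\causes{x'}$.

It follows that $\causes{\pi(x)}=\pi(\causes{x})$, that $\leq$ is transitive and that conflict is hereditary. Antisymmetry holds since $|\causes{x}|$ is constant on classes. We obtain a {\pes} $T$. For a configuration $C$, the set $\pi(C)$ is a configuration of $T$, and $\pi$ is injective on $C$ by Step~1. As $\causes{\pi(x)}=\pi(\causes{x})$, it also preserves and reflects the order of $C$. So $\pi:P\to T$ is a morphism.

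\emph{Step 3: if $\pi(C)=\pi(C')$, the induced isomorphism $\theta:C\to C'$ is a matching.} We use induction on $|C|$, the empty case being trivial. Let $x$ be maximal in $C$, and put $D=C'\setminus\{\theta(x)\}$. The restriction $C\setminus\{x\}\to D$ is a matching. Extend it by $x\mapsto y$, with $y$ enabled at $D$. Then $y\approx x\approx\theta(x)$. The strict causes of $y$ and $\theta(x)$ lie in $D$, so by Step~1 a matching $\causes{y}\to\causes{\theta(x)}$ fixes them. Thus $y$ and $\theta(x)$ are twins. Condition (T2) with $X=Y=D$ gives $y\approx_D\theta(x)$. By composition, $\theta$ is a matching.

\emph{Step 4: $\pi$ is a folding.} Let $t$ be enabled at $\pi(C)$, and put $S=\{s\in C\mid\pi(s)<t\}$. Call a configuration $X\subseteq C$ \emph{good} if it enables a member of $t$. We must show that $C$ is good.

For any $x\in t$ we have $\pi(\scauses{x})=\pi(S)$. Extending the matching of Step~3 to $x$ shows that $S$ is good. For $c\in C$, choose $x\in t$ with $x\cons c$. Since $t\notin\pi(C)$, we have $x\notin\causes{c}$. So $x$ is enabled at $\scauses{x}\cup\causes{c}$, which has the same image as $S\cup\causes{c}$. By Step~3 again, $S\cup\causes{c}$ is good.

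Any member of $t$ enabled at a subconfiguration of $C$ has $S$ as its set of strict causes. Two such members are twins, by Step~3 applied to their histories. By (T2), good configurations are therefore closed under binary unions. Hence $C$ is good.

\emph{Step 5: $T$ is rigid.} A matching $\theta:\pi(C)\to\pi(D)$ lifts to the matching $(\pi_{|D})^{-1}\theta\,\pi_{|C}$ of $P$. This keeps each event in its class, so $\theta$ is an identity.
\end{proof}

\subsection{Wild Structures}

Call a morphism \emph{conservative} if its restriction to each configuration is a matching. Foldings are conservative, conservative morphisms compose, and their source and target are bisimilar.

Let $(P_i)$ be a family of {\pes}s such that any event shared by two of them has the same label and the same history in both. Their \emph{union} $U$ has the union of their events and of their orders, and two events are consistent in $U$ if they are consistent in some $P_i$. Each $P_i$ is downward closed in $U$. Hence $U$ is a {\pes} and the inclusions are morphisms.

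\begin{lemma}[gluing]
\label{le:glue}
The inclusions $P_i\to U$ are conservative, provided that
\begin{itemize}
\item[(G1)] every configuration of $U$ is a configuration of some $P_i$;
\item[(G2)] if $C$ is a configuration of $P_i$ and of $P_j$, then $\id_C$ is a matching from $P_i$ to $P_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $i$, and let $R$ consist of the matchings from $P_i$ to the various $P_j$. It contains the identities of $P_i$, so it suffices to show that it is an hhp-bisimulation from $P_i$ to $U$. Only extension along the range needs an argument. Let $\theta:C\to D$ be a matching into $P_j$, and let $D\sqsubseteq D'$ in $U$. By (G1), $D'$ is a configuration of some $P_l$, and then so is $D$. By (G2), $\theta$ is also a matching into $P_l$, where it can be extended.
\end{proof}

\begin{definition}[obstruction]
An \emph{obstruction} is a {\pes} $G$ with twins $x\neq y$ that are identified by no conservative morphism from $G$ to a {\pes}. We write $S=\scauses{x}$. The obstruction is \emph{strong} if $x\cf y$ and there are events $p,q\notin S\cup\{x,y\}$ with $x\cons p\cons q\cons y$ and $\scauses{p}\subseteq S$.
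\end{definition}

\begin{lemma}[obstructions exist]
\label{le:obstruction}
Every wild {\pes} $P$ is bisimilar to an obstruction. If $P$ is finite (image-finite), then it violates (T2) and is bisimilar to a finite (image-finite) strong obstruction.
\end{lemma}

\begin{proof}
Suppose that (T1) fails. Then $P$ itself is an obstruction, as morphisms are injective on configurations. If $P$ is image-finite, (T2) fails as well. To see this, take a maximal set $Z$ of pairwise consistent twins containing two events $x\neq y$, with strict causes $S$. The set $Z$ is finite. Condition (T2) for $X=S\cup(Z\setminus\{x\})$ and $Y=S\cup(Z\setminus\{y\})$ would give a further twin enabled at $S\cup Z$, against maximality.

It remains to treat a violation $x_0,y_0,X,Y$ of (T2). Let $P_0=P$. Obtain $P_1$ from $P$ by giving fresh names to the events outside $X$, and $P_2$ by giving other fresh names to the events outside $Y$. Let $G$ be the union of the three. A configuration containing a fresh event is a configuration of the copy to which that event belongs, and any other is a configuration of $P_0$. This gives (G1). The renamings are isomorphisms that fix the shared events, which gives (G2). So $G\sim P$, and $G$ is finite or image-finite if $P$ is.

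Let $x\in P_1$ and $y\in P_2$ be the copies of $x_0$ and $y_0$. They are fresh, so $x\cf y$. They are twins in $G$, since $x_0,y_0$ are twins and the inclusions are conservative.

Suppose that $h:G\to M$ is conservative, $M$ is a {\pes} and $h(x)=h(y)=w$. Then $w$ is enabled at $h(X)$ and at $h(Y)$, hence at $h(X\cup Y)$. Extend the matching $h_{|X\cup Y}$ from $P_0$ to $M$ by $z\mapsto w$, where $z\in P_0$ is enabled at $X\cup Y$. It restricts to a matching $X+z\to h(X)+w$. Composing with the inverse of $h_{|X+x}$ and undoing the renaming gives $z\approx_X x_0$ in $P$. In the same way $z\approx_Y y_0$, a contradiction. So $G$ is an obstruction.

Finally, $X\neq S$, since otherwise $z=y_0$ would satisfy (T2). Likewise $Y\neq S$. Take $p$ minimal in $X\setminus S$ and any $q\in Y\setminus S$.
\end{proof}

Fix an obstruction $G$. All digraphs below are non-empty and loopless, and each vertex has an incoming and an outgoing arc. Graphs are viewed as symmetric digraphs, $K_k$ is the complete graph on $k$ vertices, and $\chi$ denotes the chromatic number. A digraph $H$ is \emph{admissible} if $x\cf y$, or if $H$ has no pair of opposite arcs and no triangle in its underlying graph. A \emph{cover} $\gamma:H\to H'$ is a surjective homomorphism such that, for all $u$, each arc leaving (entering) $\gamma(u)$ is the image of an arc leaving (entering) $u$.

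For admissible $H$, let $G[H]$ be the union of copies $G_\alpha$ of $G$, one for each arc $\alpha=(u,v)$. In $G_\alpha$ the events of $S$ keep their names, and $x,y$ are renamed $e_u,e_v$. The events $e_u$ are called \emph{hubs}. Every other event $r$ gets a fresh name $r_\alpha$ and is called \emph{private}.

\begin{lemma}[graphs inside a behaviour]
\label{le:graph}
Let $H,H'$ be admissible.
\begin{enumerate}
\item $G[H]\sim G$.
\item If there is a cover $H\to H'$, then $G[H]$ folds onto $G[H']$.
\item For every folding $f:G[H]\to E$, the map $u\mapsto\hat f(e_u)$ is a proper colouring of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Distinct hubs are consistent exactly when they are adjacent and $x\cons y$. A configuration containing a private event is therefore a configuration of its copy, and of no other. A configuration without private events has at most two hubs, by admissibility. If it has two, it again belongs to exactly one copy. Otherwise it lies in some $S+e_u$. This proves (G1), and shows that only prefixes of the sets $S+e_u$ are shared. As $x,y$ are twins, (G2) follows. Now apply Lemma~\ref{le:glue}.

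(2) Given a cover $\gamma$, map each $G_\alpha$ isomorphically onto $G_{\gamma(\alpha)}$. These maps agree on shared events, and by (G1) they define a morphism $f$. Let $f(C)\sqsubseteq D$, where $D$ is a configuration of $G_\beta$. It suffices to find an arc $\alpha$ such that $\gamma(\alpha)=\beta$ and $C$ is a configuration of $G_\alpha$. If $C$ contains a private event or two hubs, then $C$ and $f(C)$ each belong to only one copy, and the copy of $C$ will do. If $C=S+e_u$, then $\gamma(u)$ is an end of $\beta$, and we lift $\beta$ at $u$. If $C\subseteq S$, any lift of $\beta$ will do.

(3) For $\alpha=(u,v)$, the composite $G\cong G_\alpha\to G[H]\to\pr(E)$ is conservative. It therefore separates $x$ from $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:wild}]
Take $G\sim P$ from Lemma~\ref{le:obstruction}. Let $\nu(E)$ be the number of histories of $E$ that are isomorphic to $\causes{x}$. By Lemma~\ref{le:graph}(3), and since foldings are surjective on histories, every quotient $E$ of $G[H]$ satisfies
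\[
\chi(H)\leq\nu(E)\leq\nu(G[H]).
\]

Admissible digraphs can have chromatic number above any given cardinal. If $G$ is strong, take complete graphs. Otherwise take the shift graph of a linear order $L$ without endpoints. Its vertices are the pairs $(i,j)$ with $i<j$, and its arcs are $(i,j)\to(j,k)$. It has no opposite arcs and no triangles. For a proper colouring $c$, the map $i\mapsto\{c(i,j)\mid j>i\}$ is injective, because $c(i,j)$ lies in the set of $i$ and not in that of $j$. Hence $|L|\leq 2^{\chi}$.

Choose admissible $H_1,\dots,H_m$ with $\chi(H_{i+1})>\nu(G[H_i])$. Let $H=H_1\times\dots\times H_m$, with arcs defined coordinatewise. The projections are covers, and $H$ is admissible because it maps homomorphically to $H_1$. So $Q=G[H]\sim P$ folds onto each $G[H_i]$. By Proposition~\ref{pr:exists}, each $G[H_i]$ has a minimal (prime) quotient. These are quotients of $Q$ with pairwise different values of $\nu$.

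If $P$ is image-finite, then $G$ is strong and image-finite. For finite $H_i$, the structure $G[H_i]$ is image-finite, so $\nu(G[H_i])$ is finite. All $H_i$ can thus be chosen finite. Then $Q$ is image-finite, and finite if $P$ is.
\end{proof}

\subsection{The Characterisations}

\begin{proof}[Proof of Theorem~\ref{th:prime}]
(1)$\Rightarrow$(2) follows from Proposition~\ref{pr:tame} and Lemma~\ref{le:rigid}.

(2)$\Rightarrow$(3). Let $f_Q:Q\to T$ be the unique folding. For any folding $g:Q\to Q'$ onto a {\pes}, uniqueness gives $f_Q=f_{Q'}\circ g$. So the kernel of $f_Q$ contains that of $g$.

(3)$\Rightarrow$(4). By Lemma~\ref{le:known}(3), every prime quotient folds onto the quotient by the greatest equivalence. The latter is therefore the only minimal one.

(4)$\Rightarrow$(1) follows from Proposition~\ref{pr:wild}.

The same proof gives the restricted versions, since quotients inherit finiteness and image-finiteness.
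\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:classes}]
Condition (T2) is trivial if $x=y$, or if $X$ or $Y$ equals $\scauses{x}$. Without concurrency, distinct twins are in conflict and an event is enabled only at its set of strict causes. This gives the first claim.

The non-empty matchings of $a.P$ are those of $P$, extended by the identity on the new event. If $P$ and $Q$ have disjoint labels, the matchings of $P\parallel Q$ are the unions of a matching of $P$ and one of $Q$. In both cases (T1) and (T2) reduce to the same conditions in a component.

In a sum, the matchings with domain and range in one summand are exactly the matchings of that summand. Indeed, extensions of a non-empty configuration stay in the summand, and extensions of the empty one can be answered by identities. Consistent twins lie in one summand, and so do $X,Y,x,y$ in each non-trivial instance of (T2).

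For the last claim, a label shared by the two sides of a parallel composition would produce autoconcurrency.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:merge}]
The quotient map $\rho$ is injective on configurations, and their images form a prefix-closed family. We claim that an equality of posets $\rho(\causes{x})=\rho(\causes{y})$ implies $x=y$. We use induction on $|\causes{x}|$. Let $\theta:\causes{x}\to\causes{y}$ be the induced isomorphism. For $z<x$ we have $\rho(\causes{z})=\rho(\causes{\theta(z)})$, so $\theta(z)=z$. Thus $x$ and $y$ are equivalent and have the same strict causes, which forces $x=y$.

If $\rho(C)\sqsubseteq\rho(D)$, every history in $\rho(C)$ is a history in $\rho(D)$, and the claim gives $C\subseteq D$. Hence $\rho$ induces an isomorphism of prefix orders. Coherence of the image and the folding condition follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poset}]
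(1)$\Rightarrow$(2). For each label carried by a non-initial event of $T$, merge all events with that label. By Lemma~\ref{le:merge} this is a folding $\rho:T\to M$, and $M$ is rigid by Lemma~\ref{le:rigid}.

Let $F\sim E$, and let $\tau:\pr(F)\to T$ be the folding given by Theorem~\ref{th:prime}. The map $\rho\tau$ is constant on the histories of any event $e$ of $F$. Indeed, either $M$ has just one event with the label of $e$, or all events of $T$ with that label are initial, in which case $\{e\}$ is the only history of $e$. So $\rho\tau=f\phi_F$ for a function $f$. It is a folding by Lemma~\ref{le:known}(3), and it is the only one by Lemma~\ref{le:rigid}.

(2)$\Rightarrow$(3)$\Rightarrow$(4) are proved as in Theorem~\ref{th:prime}.

(4)$\Rightarrow$(1). By Proposition~\ref{pr:wild}, $\pr(E)$ is tame, so $T$ is rigid. Let $\rho:T\to M$ be a folding onto a minimal quotient, which is again rigid. The map $\nabla:T+T\to T$ identifying the two summands is a folding. Hence $M$ is a minimal quotient of $T+T$, and $\rho\nabla$ is the only folding from $T+T$ onto $M$.

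Let $z\in T$ be non-initial, and let $x\in T$ have the same label. The copy $z_1$ of $z$ in the first summand and the copy $x_2$ of $x$ in the second are mergeable. By Lemma~\ref{le:merge} and Proposition~\ref{pr:exists}, some folding of $T+T$ onto a minimal quotient identifies them. By (4) this quotient can be taken to be $M$. The folding is then $\rho\nabla$, so $\rho(x)=\rho(z)$.

Thus $\rho$ identifies any two distinct events $x,x'$ with the label of $z$. They are in conflict, as $\rho$ is injective on configurations. If they had the same strict causes, then $\rho(\causes{x})=\rho(\causes{x'})$ would yield a matching of $T$ from $x$ to $x'$, against rigidity. So they are mergeable.

All structures used are finite or image-finite when $E$ and $F$ are.
\end{proof}

\section{Proofs for Section~\ref{se:cost} (The Cost of Minimisation)}

\begin{proof}[Proof of Proposition~\ref{pr:algo}]
There are at most $(n+1)^{2w}$ isomorphisms between configurations. Start with all of them, and repeatedly delete any for which a required restriction or extension is missing. What remains is the set of matchings. From it, (T1), (T2) and $\approx$ are obtained by enumeration.
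\end{proof}

For an event $e$ of a {\pes}, let $N(e)$ be the set of events consistent with $e$. Every folding $g$ between {\pes}s satisfies
\begin{equation}
\label{eq:nbhd}
N(g(e))=g(N(e)).
\end{equation}
The inclusion $\supseteq$ holds for all morphisms. Conversely, for $e'\in N(g(e))$, lift the extension $g(\causes{e})\sqsubseteq\causes{g(e)}\cup\causes{e'}$.

\begin{lemma}[quadratic lower bound]
\label{le:quadratic}
Let $G$ be a finite strong obstruction and $H$ a finite graph. Every quotient $E$ of $G[H]$ has at least $\binom{\chi(H)}{2}/|G|^3$ events.
\end{lemma}

\begin{proof}
Let $f:G[H]\to E$ be a folding and put $g=\hat f$. The pairs $\{g(e_u),g(e_v)\}$, for arcs $\alpha=(u,v)$, form a graph to which $H$ maps homomorphically. That graph has chromatic number at least $\chi(H)$, and so at least $\binom{\chi(H)}{2}$ edges.

By \eqref{eq:nbhd}, the image of a private event is consistent with at most $|G|$ events. Since
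\[
g(e_u)\cons g(p_\alpha)\cons g(q_\alpha)\cons g(e_v),
\]
a given value of $g(p_\alpha)$ leaves at most $|G|$ choices for $g(e_u)$ and at most $|G|^2$ for $g(e_v)$. Hence $g(p_\alpha)$ takes at least $\binom{\chi(H)}{2}/|G|^3$ values.

The history $g(p_\alpha)$ consists of $f(\scauses{p})$ with $f(p_\alpha)$ on top. Its lower part does not depend on $\alpha$, because $\scauses{p}\subseteq S$. So $f(p_\alpha)$ takes equally many values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cost}]
Let $G\sim P$ be a finite strong obstruction. The size of $G[H]$ is proportional to the number of arcs of $H$, up to constant factors. Every finite {\pes} has a minimal $\K$-quotient, for instance a smallest quotient in $\K$.

(1) The {\pes} $G[K_2\times K_k]$ has $\Theta(k^2)$ events, and it folds onto $G[K_2]$ and onto $G[K_k]$. Quotients of the former have at most $2|G|$ events. Those of the latter have $\Omega(k^2)$ events, by Lemma~\ref{le:quadratic}.

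(2) Fix $k=12|G|+1$ and let $r$ be large. Let $\sigma$ assign to each edge $ij$ of $K_r$ one of the graphs $K_2,K_k$. Form $H_\sigma$ from $K_r$ by adding, for each edge $ij$, a copy of $\sigma(ij)$ with all its vertices joined to $i$ and $j$. Form $H$ in the same way, using $K_2\times K_k$ for every edge. Then $H$ covers every $H_\sigma$, so $Q=G[H]$ folds onto every $G[H_\sigma]$. It has $n=\Theta(r^2)$ events.

Choose a minimal $\K$-quotient $M_\sigma$ of $G[H_\sigma]$, and let $g:G[H_\sigma]\to\pr(M_\sigma)$ be the associated folding. It is injective on $Z=S\cup\{e_1,\dots,e_r\}$. We show that $\pr(M_\sigma)$ and $g_{|Z}$ determine $\sigma$.

For $e\notin Z$, the size of $N(e)$, and hence of $N(g(e))$, is bounded independently of $r$. On the other hand, $g(e_i)$ and the events of $g(S)$ are consistent with $g(p_{(i,j)})$ for all $j\leq r$ other than $i$. The $g(e_j)$ are distinct, so the count in Lemma~\ref{le:quadratic} shows that these are at least $(r-1)/|G|^2$ different events. For large $r$ it follows that $g^{-1}(g(Z))=Z$.

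Delete $Z$ and $g(Z)$, and consider the connected components of the consistency relation on the remaining events. By \eqref{eq:nbhd}, $g$ maps components onto components, and all components of the target arise in this way. Moreover, a component meets $N(e_i)$ if and only if its image meets $N(g(e_i))$.

A component meeting both $N(e_i)$ and $N(e_j)$ lies in the copies of $G$ for the arcs among $i$, $j$ and the vertices of $\sigma(ij)$. If $\sigma(ij)=K_2$, there are $12$ such arcs, so each such component has fewer than $k$ events. If $\sigma(ij)=K_k$, one such component contains the $k$ hubs of this clique, and their images are distinct. Therefore $\sigma(ij)=K_k$ exactly when some component of the target has at least $k$ events and meets both $N(g(e_i))$ and $N(g(e_j))$.

As $|\pr(M_\sigma)|\leq n$, one isomorphism type of $M_\sigma$ accounts for at most $n^{|Z|}=2^{O(r\log r)}$ of the $2^{r(r-1)/2}$ assignments. There are thus $2^{\Omega(n)}$ types.

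(3) We use Zuckerman's theorem~\cite{Zuc}: for every $\varepsilon>0$, it is NP-hard to approximate the chromatic number of an $m$-vertex graph $H$ within $m^{1-\varepsilon}$. It follows that it is NP-hard to distinguish $\chi(H)\leq m^{\varepsilon}$ from $\chi(H)\geq m^{1-\varepsilon}$. Indeed, given such a test, answering $m^{1-\varepsilon}$ or $m$ according to its outcome would achieve that ratio.

Assume $\delta<1$, and put $\varepsilon=\delta/3$ and $k=\lceil m^{\varepsilon}\rceil$. Form $H'$ by adding, for each vertex of $H$, $k-1$ new vertices that form a clique with it. The {\pes} $Q=G[H']$ is computable in polynomial time and has $n=O(m^2)$ events. Let $\mu$ be the least size of a quotient of $Q$ in $\K$.

If $\chi(H)\leq m^{\varepsilon}$, a $k$-colouring of $H$ extends to a cover $H'\to K_k$. So $\mu\leq|G[K_k]|=O(m^{2\varepsilon})$, and $n^{1-\delta}\mu=O(m^{2-4\varepsilon})$. If $\chi(H)\geq m^{1-\varepsilon}$, Lemma~\ref{le:quadratic} gives $\mu=\Omega(m^{2-2\varepsilon})$. An approximation within $n^{1-\delta}$ thus distinguishes the two cases for large $m$.
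\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:individual}]
We reduce from non-$3$-colourability. Let $H$ be a graph. After adding isolated vertices, we may assume that its vertex set is $\Z_\ell$ for a prime $\ell\geq7$. We build a labelled triangle-free graph $Q$, read as a {\pes} as in \S\ref{se:minimal}. All its quotients are prime.

A \emph{short link} from $u$ to $v$ is a path with two new inner vertices, labelled $s_1,s_2$ in this order. A \emph{long link} has three, labelled $t_1,t_2,t_3$. For each $i\in\Z_\ell$, the graph $Q$ has the following vertices, labelled $a$, $b$ and $c$ respectively:
\begin{itemize}
\item $a_i$, with a long link to $a_{i+1}$;
\item $b_{i,j}$ for $j\in\Z_3$, adjacent to $a_i$, with a short link to $b_{i,j'}$ for each $j'\neq j$;
\item $c_{i,j}$ for $0\leq j\leq5$, adjacent to $a_{i+j}$, with a short link to $c_{i,(j+1)\bmod 6}$.
\end{itemize}
For each edge $ii'$ of $H$ we add one short link from $b_{i,0}$ to $b_{i',0}$.

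If a folding merges $u$ and $v$, it merges each neighbour of $u$ with an equally labelled neighbour of $v$. So if it merges inner vertices of two links, it merges their sources and their targets. Distinct links have distinct ordered pairs of ends. A folding is therefore injective as soon as it is injective on the vertices labelled $a,b,c$.

Suppose that $H$ has a proper colouring $\gamma:\Z_\ell\to\Z_3$. For $d\in\{2,3\}$, let $M_d$ have one vertex $a$ with a long link to itself, and vertices $b_j$ ($j\in\Z_3$) and $c_j$ ($j\in\Z_d$) adjacent to $a$. Add short links from $b_j$ to $b_{j'}$ for $j\neq j'$, and from $c_j$ to $c_{j+1}$. The assignment
\[
a_i\mapsto a,\qquad b_{i,j}\mapsto b_{j+\gamma(i)},\qquad c_{i,j}\mapsto c_{j\bmod d}
\]
extends along the links to a folding $Q\to M_d$. By \eqref{eq:odd}, no folding of $M_d$ merges two $b$'s or two $c$'s, so $M_d$ is minimal by the argument above. The graphs $M_2$ and $M_3$ have different sizes. Thus $Q$ has two non-isomorphic minimal quotients, and no greatest folding equivalence.

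Conversely, let $f$ be a non-injective folding of $Q$. We claim that it merges two $a$'s. Suppose not. Two merged $b$'s would then be adjacent to the same $a_i$, which \eqref{eq:odd} forbids. If $c_{i,j}$ and $c_{i',j'}$ are merged, following the links around the two cycles gives $\{i,\dots,i+5\}=\{i',\dots,i'+5\}$ in $\Z_\ell$. Hence $i=i'$, and then $i+j=i'+j'$ gives $j=j'$. So $f$ would be injective, and the claim follows.

Let $f(a_i)=f(a_{i'})$ with $i\neq i'$. Following the long links gives $f(a_{i+t})=f(a_{i'+t})$ for all $t$. As $\ell$ is prime, all the $a$'s are merged. Each $f(b_{i,0})$ is then one of the three events $f(b_{0,j})$, and by \eqref{eq:odd} the map $i\mapsto f(b_{i,0})$ is a proper $3$-colouring of $H$. Consequently, if $H$ is not $3$-colourable, the identity is the only folding equivalence on $Q$, and $Q$ is its own unique minimal quotient.
\end{proof}

\end{document}
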